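\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textsc{#1}.}

\begin{document}

\title{\textbf{\Large Exact large-time asymptotics for the porous medium equation on negatively curved manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the porous medium equation on Cartan-Hadamard manifolds whose radial curvature behaves like $-Qr^{2\mu}$ with $\mu>-1$, or like more general functions of the distance. For $\mu\le1$ we find the optimal constants in the two-sided bounds of Grillo, Muratori and V\'azquez. For $0\le\mu\le1$ we prove the smoothing effect for all integrable data, also with the optimal constant.

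If the Ricci curvature is of the same order in all directions, we obtain the exact asymptotics, with no symmetry assumption on the manifold or on the datum. The free boundary approaches an explicit level set of the Green potential of the initial datum, and every nonnegative integrable solution converges in $L^1$ to an explicit function of that potential. For $\mu\le1$ we get a global Harnack principle whose two sides coincide in the limit. The exact asymptotics of nonradial solutions is new even in hyperbolic space.
\end{abstract}

\section{Introduction and outline of results}

We deal with nonnegative solutions of the porous medium equation (PME)
\begin{equation}\label{pme}
u_t=\Delta u^m\quad\text{in }M\times\mathbb R^+,\qquad u(\cdot,0)=u_0\in L^1(M),
\end{equation}
where $m>1$ and $M$ is a Cartan-Hadamard manifold of dimension $n\ge2$. We write $r$ for the distance from a pole $o$, $B_R$ for the balls centred at $o$, and $a:=1/(m-1)$.

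The two closest earlier results are the following.

$\bullet$ In $\HH^n$, $n\ge3$, V\'azquez \cite{V} found the exact behaviour of \emph{radial} solutions. They develop a conical front, located at $r=\frac{\log t}{(m-1)(n-1)}+b+o(1)$. He left open the sharp behaviour of nonradial solutions.

$\bullet$ When the radial curvatures lie between two multiples of $-r^{2\mu}$, $\mu\in(-1,1)$, Grillo, Muratori and V\'azquez \cite{GMV} trapped compactly supported solutions, outside a ball, between two functions of the form
\begin{equation}\label{gmv}
C\,(t+t_0)^{-a}\Big(\gamma\,[\log(t+t_0)]^{\frac{1-\mu}{1+\mu}}-r^{1-\mu}\Big)_+^{a}.
\end{equation}
They also proved a $\log\log$ analogue for $\mu=1$. The constants $C,\gamma$ depend on $u_0$ and differ on the two sides. The smoothing effect for general $L^1$ data is posed there as an open problem.

\medskip
The bound $\|u(t)\|_\infty^{m-1}\le Ct^{-1}\log t$ for $L^1$ data was proved in \cite{GM} when the curvature stays away from zero; it does not see the gain due to $\mu>0$. For $\mu<0$, Muratori and Roncoroni \cite{MR} obtained the right order of decay for radial $L^1$ data on model manifolds. The range $\mu>1$, where a separable solution describes the inner region, is studied in \cite{GMV2}. Barriers giving the right orders for doubly degenerate equations with exponential weights are built in \cite{AT}. For the heat equation in $\HH^n$ it is known that the asymptotic profile remembers more of the datum than its mass \cite{Pa,CGM}.

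\medskip
\noindent\textbf{Notations for asymptotics.} We write $f\sim g$ if $f/g\to1$, and $f\approx g$ if $f/g$ stays between two positive constants. The positive constants $c,C$ may change from line to line.

\subsection{Description of the asymptotic results}

Suppose for the moment that the radial curvatures are $\sim-Qr^{2\mu}$, and set
\[
R_*(t):=\left[\frac{(1+\mu)\log t}{(m-1)(n-1)\sqrt Q}\right]^{\frac1{1+\mu}}.
\]

\noindent\textbf{Optimal constants.} If $\mu\in(-1,1]$ and $u_0$ is bounded with compact support, the inner and outer radii of the support of $u(t)$ are both $\sim R_*(t)$, and
\begin{equation}\label{sup}
t\,\|u(t)\|_\infty^{m-1}\sim\frac{R_*(t)^{1-\mu}}{m(n-1)(1-\mu)\sqrt Q}\quad(\mu<1),\qquad
t\,\|u(t)\|_\infty^{m-1}\sim\frac{\log\log t}{2m(n-1)\sqrt Q}\quad(\mu=1).
\end{equation}
Each one-sided estimate needs only the corresponding one-sided hypothesis of \cite{GMV}.

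\medskip
\noindent\textbf{Integrable data.} For $\mu\in[0,1]$, formula \eqref{sup} holds for every nontrivial $u_0\in L^1(M)$, and the upper bound is uniform among data of given mass. For $\mu\in(-1,0)$ the same is true on compact sets.

\medskip
\noindent\textbf{Exact profile and free boundary.} The mass lives in a layer of width $R_*^{-\mu}$ behind the free boundary. Bounds like \eqref{gmv} cannot resolve this layer, even with asymptotically optimal constants. Our main result, Theorem \ref{thm:main}, does so for all $\mu>-1$, provided $\mathrm{Ric}\ge-Cr^{2\mu}$ at infinity. Up to an error $o(R_*^{-\mu})$, the free boundary is the hypersurface
\[
Gu_0(x)=\Gamma(a+1)\,(mt)^{-a}\big[(n-1)\sqrt Q\,R_*(t)^{\mu}\big]^{-2(a+1)},
\]
where $G$ is the Green operator. Moreover, $u$ is asymptotic to an explicit function of $Gu_0$ and $t$.

The proof uses $-\log Gu_0$ as a coordinate in place of $r$, and compares time integrals of $u^m$ in place of solutions. The geometry then enters only through $|\nabla\log Gu_0|$, and a small relative error in this quantity costs only a small relative change of time.

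\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s:pre} contains preliminaries and Section \ref{s:st} the statements. Optimal constants are obtained in Section \ref{s:bar} and the smoothing effect in Section \ref{s:sm}. Section \ref{s:green} studies Green potentials at infinity, and Section \ref{s:main} proves the main theorem. Section \ref{s:com} lists what remains open.

\section{Preliminaries}\label{s:pre}

\subsection{Basic properties of solutions}

By the solution of \eqref{pme} we mean the increasing limit of the solutions of the homogeneous Dirichlet problems on balls. We use the following standard facts, see \cite{Vb,GM,GMP}. Comparison and $L^1$ contraction hold, and $\|u(t)\|_1\le\|u_0\|_1$. For positive times $u$ is bounded and continuous, and it is smooth where positive. If $u_0\not\equiv0$, then $u$ is eventually positive on each compact set. By the B\'enilan--Crandall estimate \cite{BC},
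\begin{equation}\label{BC}
t\mapsto t^au(x,t)\ \text{ is nondecreasing},\qquad -\Delta u^m\le au/t .
\end{equation}
If $M$ has a Green function $G(x,x')$ and $u_0$ is also bounded, then
\begin{equation}\label{pot}
Gu(t)+\int_0^tu^m(\tau)\,d\tau=Gu_0,\qquad Gf:=\int_MG(\cdot,x')f(x')\,dx' .
\end{equation}
This follows by monotone convergence from the same identity on balls. The use of potentials for the PME goes back to \cite{Pi}; see \cite{GMP} for manifolds.

We also use the following consequence of the strong maximum principle. If $f$ and its distributional Laplacian are continuous, then $\Delta f\le0$ at each local maximum of $f$.

\subsection{Geometric preliminaries}

Throughout, $k\in C^1([0,\infty))$ is a positive function such that
\begin{equation}\label{k}
\sigma(r):=(n-1)\int_0^rk\to\infty\quad\text{as }r\to\infty,\qquad |k'|\,\sigma\le Ck^2 .
\end{equation}
The main examples are $k=\sqrt Q\,(1+r)^\mu$ with $\mu>-1$. Note that $(1/k)'\to0$ and $\sigma''=o(\sigma'^2)$. Define $h$ and $\Phi$ by
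\[
h(\sigma(r)):=\sigma'(r),\qquad h(y):=h(0)\ \text{ for }y<0,\qquad\Phi(y):=\int_0^yh^{-2}.
\]
Thus $\Phi(\sigma(r))=\int_0^r1/\sigma'$. In the examples, $\Phi(\infty)=\infty$ exactly when $\mu\le1$. By \eqref{k}, $|h'(y)|\le Ch(y)/(1+y)$ for $y\ge0$. Hence $y\Phi'(y)\le C\Phi(y)$ and
\begin{equation}\label{h}
\Big|\log\frac{h(y_1)}{h(y_2)}\Big|\le C\,\Big|\log\frac{1+y_1}{1+y_2}\Big|,\qquad
\Phi(\lambda y)\le\lambda^C\Phi(y)\qquad(y,y_1,y_2\ge0,\ \lambda\ge1).
\end{equation}

Let $\mathrm K_\omega$ denote the sectional curvature of planes containing $\nabla r$, and $\mathrm{Ric}_o$ the radial Ricci curvature. We consider three hypotheses, each uniform as $r\to\infty$:
\[
\text{(U)}\ \ \mathrm K_\omega\le-(1-o(1))k^2,\qquad
\text{(L)}\ \ \mathrm{Ric}_o\ge-(1+o(1))(n-1)k^2,\qquad
\text{(R)}\ \ \mathrm{Ric}\ge-Ck^2 .
\]

\begin{lem}\label{lem:F}
Assume {\rm(U)}, respectively {\rm(L)}. Then $\mathrm{Hess}\,r\ge(1-o(1))k$ on $(\nabla r)^\perp$, respectively $\Delta r\le(1+o(1))\sigma'$. Moreover, there is an increasing radial function $F\in C^2(M)$, with $F(0)=0$, such that $\Delta F\ge1$, respectively $\Delta F\le1$, and
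\[
F'\sim1/\sigma',\qquad F''\to0\qquad\text{as }r\to\infty .
\]
If $\Phi(\infty)=\infty$, then as $R\to\infty$, uniformly in $r\in[0,R)$,
\begin{equation}\label{F}
F(R)-F(r)\sim\Phi(\sigma(R))-\Phi(\sigma(r)),\qquad F'(R)^2-F'(r)^2=o\big(F(R)-F(r)\big).
\end{equation}
In particular $\max_{[0,R]}F'^2=o(F(R))$.
\end{lem}

\begin{proof}
Choose a continuous $p\ge0$ with $p\sim k^2$ and $\mathrm K_\omega\le-p(r)$, respectively $\mathrm{Ric}_o\ge-(n-1)p(r)$, everywhere. Let $\psi''=p\psi$, $\psi(0)=0$, $\psi'(0)=1$. As in \cite[Lemma 4.1]{GMV}, the positive function $Y=\psi'/(k\psi)$ solves
\[
Y'=k\big(p/k^2-Y^2-Yk'/k^2\big).
\]
Since $p/k^2\to1$, $k'/k^2\to0$ and $\int^\infty k=\infty$, we get $Y\to1$. The Hessian and Laplacian comparison theorems \cite{GW} give $\mathrm{Hess}\,r\ge\psi'/\psi$ on $(\nabla r)^\perp$, respectively $\Delta r\le(n-1)\psi'/\psi$.

Put $F'=\psi^{1-n}\int_0^r\psi^{n-1}$. Then $F''+(n-1)F'\psi'/\psi=1$, which gives the inequality for $\Delta F$. Since $(\psi^{n-1}/\sigma')'\sim\psi^{n-1}$, we have $F'\sim1/\sigma'$, and hence $F''\to0$. Finally, \eqref{F} follows by integrating $F'\sim1/\sigma'$ and $(F'^2)'=o(F')$ over $[r,R]$, because $F(R)\to\infty$.
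\end{proof}

Under (U), for each $\delta\in(0,1)$ we have $\Delta e^{-\delta\sigma}\le-(\delta-\delta^2-o(1))\sigma'^2e^{-\delta\sigma}$. So $e^{-\delta\sigma}$ is superharmonic near infinity, and $M$ has a Green function. By the maximum principle, for each compact set $K$,
\begin{equation}\label{G}
G(x,x')\le C_{K,\delta}\,e^{-\delta\sigma(r(x'))}\qquad\text{for }x\in K\text{ and }r(x')\text{ large}.
\end{equation}

\section{Statement of the results}\label{s:st}

From now on $u_0\ge0$ is integrable and not identically zero. The first two theorems involve radial curvatures only.

\begin{thm}[Upper and lower bounds with optimal constants]\label{thm:const}
Let $\Phi(\infty)=\infty$ and $\ve\in(0,1)$. If {\rm(U)} holds and $u_0$ is bounded with compact support, then for all large $t$ and all $x\in M$
\[
mt\,u(x,t)^{m-1}\le(1+\ve)\big[\Phi((1+\ve)a\log t)-\Phi(\sigma(r))\big]_+ .
\]
If {\rm(L)} holds, then for any $u_0$, all large $t$ and all $x\in M$
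\[
mt\,u(x,t)^{m-1}\ge(1-\ve)\big[\Phi((1-\ve)a\log t)-\Phi(\sigma(r))\big]_+ .
\]
\end{thm}

\begin{thm}[Smoothing effect]\label{thm:sm}
Assume {\rm(U)} and $\Phi(\infty)=\infty$. For each $\ve>0$ and each compact $K\subset M$ there is $N_0$, independent of $u_0$ and $t$, such that
\[
mt\,\sup_Ku(\cdot,t)^{m-1}\le(1+\ve)\,\Phi(\log N)\qquad\text{whenever }N:=t^a\|u_0\|_1\ge N_0 .
\]
If $k$ is nondecreasing, this holds with $K=M$.
\end{thm}

To state the main result we set, for large $t$,
\begin{equation}\label{def}
\begin{gathered}
g:=Gu_0,\qquad s:=-\log g,\qquad\eta(t):=h(a\log t),\\
\gamma(t):=\Gamma(a+1)\,(mt)^{-a}\,\eta(t)^{-2(a+1)},\qquad S(t):=-\log\gamma(t).
\end{gathered}
\end{equation}
The bounds on $h$ give $S(t)=a\log t+O(\log\log t)$, $tS'(t)\to a$ and $h(S(t))\sim\eta(t)$.

\begin{thm}[Exact asymptotics]\label{thm:main}
Assume {\rm(U)}, {\rm(L)} and {\rm(R)}. In {\rm(i)} and {\rm(ii)}, let $u_0$ be bounded with compact support and let $\ve\in(0,1)$.

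\smallskip\noindent{\rm(i) (Free boundary.)} For all large $t$ we have $u(x,t)>0$ if $s(x)\le S(t)-\ve$, and $u(x,t)=0$ if $s(x)\ge S(t)+\ve$. Moreover, for every $L>0$,
\begin{equation}\label{front}
\lim_{t\to\infty}\ \sup_{\{s\ge S(t)-L\}}\big|mt\,\eta(t)^2u^{m-1}-(S(t)-s)_+\big|=0 .
\end{equation}

\noindent{\rm(ii) (Global Harnack principle.)} If $\Phi(\infty)=\infty$, then for all large $t$, on the whole of $M$,
\[
(1-\ve)\big[\Phi(S(t)-\ve)-\Phi(s)\big]_+\le mt\,u^{m-1}\le(1+\ve)\big[\Phi(S(t)+\ve)-\Phi(s)\big]_+ .
\]

\noindent{\rm(iii) (Convergence in $L^1$.)} Let $\mathcal A_t:=\{S(t)/2<\sigma(r)<2S(t)\}$. For every integrable $u_0\ge0$,
\[
\lim_{t\to\infty}\bigg\|u(t)-\bigg[\frac{(S(t)-s)_+}{mt\,\eta(t)^2}\bigg]^a\mathbf 1_{\mathcal A_t}\bigg\|_1=0 .
\]
\end{thm}

\begin{cor}[Hyperbolic space]\label{cor}
Let $M=\HH^n$, $n\ge2$, and let $u_0$ be bounded with compact support. In polar coordinates $x=(r,\theta)$, set
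\begin{gather*}
\mathcal M(\theta):=\int_{\HH^n}P(x',\theta)\,u_0(x')\,dx',\qquad P(x',\theta):=(\cosh r'-\theta\cdot\theta'\sinh r')^{1-n},\\
\mathsf R(\theta,t):=\frac{\log(mt)}{(m-1)(n-1)}+\frac1{n-1}\log\frac{2^{n-1}(n-1)^{2a+1}\mathcal M(\theta)}{|\mathbb S^{n-1}|\,\Gamma(a+1)} .
\end{gather*}
Then $r-\mathsf R(\theta,t)\to0$ uniformly on the free boundary as $t\to\infty$. Moreover, $t\,u^{m-1}-\frac{(\mathsf R-r)_+}{m(n-1)}\to0$ uniformly on $\{r\ge\mathsf R-L\}$, for each $L$.
\end{cor}

\begin{rem}\rm
i) For $k=\sqrt Q(1+r)^\mu$, (U) and (L) follow from the hypotheses of the upper and lower bounds of \cite{GMV}, with $Q=Q_1$ and $Q=Q_2$ respectively. When (U) and (L) hold with the same $k$, the bounds in Theorems \ref{thm:const} and \ref{thm:sm} match, by \eqref{h}. So their constants are optimal, and \eqref{sup} follows.

ii) Hypothesis (R) follows from (L) when $n=2$. The same is true on model manifolds, whose tangential curvature is $(1-\psi'^2)/\psi^2\ge-(\psi'/\psi)^2$.

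iii) By Lemma \ref{lem:grad} below, $\partial_rs\sim h(s)$. Hence $\{s=S(t)\}$ is a radial graph, and (i) locates the free boundary within a distance $o(1/\eta(t))$ of it.

iv) In $\HH^n$ the free boundary is within $o(1)$ of a sphere only if $\mathcal M$ is a multiple of some $P(x',\cdot)$. This fails for two equal radial bumps centred at distinct points symmetric about $o$. Indeed $\mathcal M$ is then even and nonconstant, while an even Poisson kernel is constant.
\end{rem}

\section{Barriers with optimal constants: Theorem \ref{thm:const}}\label{s:bar}

Given $H\in C^2(M)$ and functions $A(t)$ and $\lambda(t)>0$, consider
\begin{equation}\label{V}
V:=\Big[\frac{\lambda(t)D_+}{mt}\Big]^a,\qquad D:=A(t)-H(x).
\end{equation}
We have $\nabla V^m=-(a\lambda/t)V\nabla H$. Hence, where $D>0$,
\begin{equation}\label{LV}
V_t-\Delta V^m=\frac{aV}t\Big[\lambda\Delta H-1+\frac{t\lambda'}\lambda+\frac{tA'-a\lambda|\nabla H|^2}{D}\Big].
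\end{equation}
If $\nabla H\ne0$ on $\{D=0\}$, all terms are locally integrable. Since $V$ and $\nabla V^m$ vanish on that set, \eqref{LV} then holds in the weak sense across it.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Take $H=F$ from Lemma \ref{lem:F}, with $\lambda=1+\ve/2$ under (U) and $\lambda=1-\ve/2$ under (L). Let $A(t)=F(R(t))$, where
\[
tR'=a\lambda F'(R)\quad\text{for }t\ge t_0,\qquad R(t_0)=R_0 .
\]
Since $F'\sim1/\sigma'$, the function $R$ is globally defined and $\sigma(R(t))\sim a\lambda\log t$. The bracket in \eqref{LV} equals
\[
\lambda\Delta F-1+a\lambda\,\frac{F'(R)^2-F'(r)^2}{F(R)-F(r)} .
\]
By \eqref{F}, if $R_0$ is large then $V$ is a supersolution in the first case and a subsolution in the second, whatever $t_0>0$ is.

Under (U), take $t_0=1$ and $R_0$ so large that $V(\cdot,1)\ge u_0$. Then $u(t)\le V(t+1)$. Under (L), fix $R_0$, choose $t_1$ with $u(t_1)>0$ on $\overline B_{R_0}$, and then $t_0$ so large that $V(t_0)\le u(t_1)$. Then $u(t)\ge V(t+t_0-t_1)$ for $t\ge t_1$. In both cases the claim follows from the first relation in \eqref{F}.
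\end{proof}

\section{The smoothing effect: Theorem \ref{thm:sm}}\label{s:sm}

Fix $t$ and put $w=t^au(\cdot,t)$ and $v=w^m$. Then
\begin{equation}\label{ell}
\|w\|_1\le N,\qquad-\Delta v\le aw,\qquad v\le a\,Gw .
\end{equation}
The last inequality is an observation of Bonforte and V\'azquez \cite{BV}: by \eqref{pot} and \eqref{BC}, $Gu(t)\ge\int_t^\infty u^m\ge t\,u(t)^m/a$. We shall use only \eqref{ell} and the fact that $w$ is bounded and continuous. Let $F$ be given by Lemma \ref{lem:F} under (U), and let $\ve$ be small. It suffices to prove the bound with a factor that tends to $1$ as $\ve\to0$.

\step{Step 1: a mean value inequality} Let $X_\tau$ be the diffusion with generator $\Delta$ started at $x\in B_R$. Let $T_R$ be its exit time from $B_R$, and set $p(\tau)=\mathbb P(T_R>\tau)$ and $Y(\tau)=\mathbb E\,v(X_{\tau\wedge T_R})$. By \eqref{ell}, the process $v(X_\tau)+a\int_0^\tau w(X)$ stopped at $T_R$ is a submartingale. H\"older's inequality then gives
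\[
Y(\tau)\le Y(T)+a\int_\tau^TY^{1/m}p^{1-1/m}\qquad(0\le\tau\le T).
\]
Integrating this Gronwall-type inequality, and using $a(1-1/m)=1/m$, we get
\begin{equation}\label{mv}
m\,w(x)^{m-1}\le m\,Y(T)^{1-1/m}+\int_0^Tp^{1-1/m}.
\end{equation}
Let $G_R$ be the Green function of $B_R$, extended by zero. By the maximum principle, $(G-G_R)(x,\cdot)\le\max_{\partial B_R}G(x,\cdot)$ on $M$. So \eqref{ell} and \eqref{G} yield, for $x\in K$ and $R$ large,
\begin{equation}\label{exit}
Y(\infty)=\mathbb E\,v(X_{T_R})\le a\int_M(G-G_R)(x,\cdot)\,w\le C_{K,\delta}\,Ne^{-\delta\sigma(R)} .
\end{equation}

\step{Step 2: the local bound} Choose $R$ by $\sigma(R)=(1+\ve)\log N$, so that $Y(\infty)\le C$. Let $\kappa=\ve/\max_{[0,R]}F'^2$. In $B_R$ we have
\begin{equation}\label{exp}
\Delta e^{-\kappa F}\le-(1-\ve)\kappa\,e^{-\kappa F}.
\end{equation}
Thus $e^{\kappa(1-\ve)\tau-\kappa F(X_\tau)}$ stopped at $T_R$ is a supermartingale, and $p(\tau)\le e^{\kappa(F(R)-(1-\ve)\tau)}$. Letting $T\to\infty$ in \eqref{mv}, we obtain
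\[
m\,w(x)^{m-1}\le C+\frac{F(R)}{1-\ve}+\frac C\kappa .
\]
As $N\to\infty$ we have $1/\kappa=o(F(R))$ and $F(R)\sim\Phi((1+\ve)\log N)$. We conclude by \eqref{h}.

\step{Step 3: an estimate for the heat semigroup} From now on $k$ is nondecreasing. Then $F'$ is bounded, and \eqref{exp} holds on $M$ with $\kappa=\ve/\sup F'^2$. Define $R$ and $T$ by
\[
\sigma(R)=(1-\ve)^{-4}\log N,\qquad(1-\ve)T=F(R)+\kappa^{-1}\log(1/\ve).
\]
We claim that, for $N$ large,
\begin{equation}\label{heat}
0\le f_0\le1,\quad\|f_0\|_1\le N\qquad\Longrightarrow\qquad e^{(T+1)\Delta}f_0\le2\ve .
\end{equation}
Let $f(\tau)$ be the Dirichlet heat flow of $f_0$ in an arbitrarily large ball. The function $\beta=e^{\kappa(F(R)-(1-\ve)\tau-F)}$ is a supersolution of the heat equation, and $\beta(\cdot,T)\le\ve$. So $\zeta=(f-\beta)_+$ is a subsolution. It vanishes in $B_{\varrho(\tau)}$, where $F(\varrho(\tau))=F(R)-(1-\ve)\tau$.

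Fix $\varrho_0$ such that $\Delta r\ge(1-\ve)\sigma'$ and $F'\sigma'\ge1-\ve$ for $r\ge\varrho_0$. Let $\varphi$ have compact support and vanish in $B_\varrho$, with $\varrho\ge\varrho_0$. From $\int\varphi^2\Delta r\le2\|\varphi\|_2\|\nabla\varphi\|_2$ and the monotonicity of $\sigma'$ we get
\[
4\|\nabla\varphi\|_2^2\ge(1-\ve)^2\sigma'(\varrho)^2\|\varphi\|_2^2 .
\]
Take $q=1/\ve$. As long as $\varrho(\tau)\ge\varrho_0$,
\[
\frac d{d\tau}\int\zeta^q\le-4(1-\ve)\int|\nabla\zeta^{q/2}|^2\le-(1-\ve)^3\sigma'(\varrho(\tau))^2\int\zeta^q ,
\]
and afterwards $\int\zeta^q$ does not increase. Over the first time interval,
\[
\int\sigma'(\varrho(\tau))^2\,d\tau=\frac1{1-\ve}\int_{\varrho_0}^R\sigma'^2F'\ge\sigma(R)-\sigma(\varrho_0).
\]
Therefore $\|\zeta(T)\|_q^q\le CN^{1-1/(1-\ve)}\le\ve^q$ for $N$ large. Exhausting $M$, we find $e^{T\Delta}f_0\le\ve+\zeta$ with $\|\zeta\|_q\le\ve$. On a Cartan-Hadamard manifold the heat kernel at time $1$ is at most $(4\pi)^{-n/2}\le1$. Hence $e^\Delta\zeta\le\|\zeta\|_q$, and \eqref{heat} follows.

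\step{Step 4: the global bound} Use \eqref{mv} at time $T+1$ and let the radius of the ball tend to infinity. By \eqref{exit}, for every $x\in M$,
\[
m\,w(x)^{m-1}\le m\big(e^{(T+1)\Delta}v(x)\big)^{1-1/m}+T+1 .
\]
We may assume $\|w\|_\infty\ge1$. Then \eqref{heat} applies to $f_0=v/\|w\|_\infty^m$, and
\[
m\big(1-(2\ve)^{1-1/m}\big)\|w\|_\infty^{m-1}\le T+1\sim\frac{\Phi((1-\ve)^{-4}\log N)}{1-\ve}.
\]
We conclude again by \eqref{h}.\qed

\section{Green potentials at infinity}\label{s:green}

In this section (U), (L) and (R) hold, and $u_0$ is bounded with compact support. Thus $g=Gu_0$ is positive and bounded, and it is harmonic outside a compact set. Step 2 below is a Carleson-type estimate, in the spirit of the boundary Harnack principles of Anderson--Schoen \cite{AS} and Ancona \cite{An}. Since our curvature need not lie between negative constants, we prove it directly.

\begin{lem}\label{lem:grad}
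As $r\to\infty$ we have $|\nabla s-\nabla\sigma|=o(\sigma')$. Consequently $s\sim\sigma$ and $|\nabla s|\sim\partial_rs\sim h(s)$.
\end{lem}

\begin{proof}
The second assertion follows from the first by integrating along rays and using \eqref{h}. We prove the first in three steps.

\step{Step 1: rescaled limits} Let $x_j\to\infty$ and $k_j=k(r(x_j))$, and multiply the metric by $k_j^2$. Since $(1/k)'\to0$, we have $k/k_j\to1$ on rescaled balls of fixed radius about $x_j$. By (R) and the sign of the curvature, the rescaled sectional curvatures on these balls lie in $[-C,0]$ for large $j$. The injectivity radius is infinite. By the Cheeger--Gromov theorem \cite{Pe}, such a sequence of pointed manifolds subconverges in $C^{1,\alpha}_{\rm loc}$ to a complete manifold.

By Lemma \ref{lem:F}, all eigenvalues of $\mathrm{Hess}\,r$ on $(\nabla r)^\perp$ are $\sim k$. So the functions $b_j=k_j(r-r(x_j))$ have locally bounded Hessians, and they subconverge in $C^1_{\rm loc}$ to a function $b$.

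We claim that the limit is $\HH^n=(\mathbb R\times\mathbb R^{n-1},db^2+e^{2b}|d\xi|^2)$, with $b$ as first coordinate. Fix $\delta,\ell>0$, and let $x_j'$ be the point of the segment $[o,x_j]$ where $b_j=-\ell$. Near $x_j'$, the rescaled curvature and the second fundamental form of the sphere $\{b_j=-\ell\}$ are bounded independently of $\ell$, for large $j$. Hence a neighbourhood of $x_j'$ in this sphere is parametrized by a Euclidean ball of some radius $\varrho(\delta)$, with distortion at most $1+\delta$. Call the parameter $e^{-\ell}\xi$, and transport it along radial geodesics. By the Hessian asymptotics, on $\{|b_j|<\ell,\ |\xi|<\varrho(\delta)e^\ell\}$ the metric agrees with $db_j^2+e^{2b_j}|d\xi|^2$ up to a factor $1+O(\delta)+o(1)$. Letting $j\to\infty$, then $\ell\to\infty$, then $\delta\to0$ proves the claim.

The Cheng--Yau estimate \cite{CY} states that a positive harmonic function $f$ on a ball of radius $\varrho$ where $\mathrm{Ric}\ge-\kappa^2$ satisfies $|\nabla\log f|\le C_n(\kappa+1/\varrho)$ at the centre. Thus
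\begin{equation}\label{CY}
|\nabla\log g|\le Ck\qquad\text{for large }r .
\end{equation}
By elliptic estimates, $g/g(x_j)$ subconverges in $C^1_{\rm loc}$ to a positive harmonic function $v$ on $\HH^n$. At the base point, $v=1$ and $b=0$.

\step{Step 2: decay along rays} Let $f=\log g+\sigma/2$. By \eqref{G}, $f\to-\infty$ at infinity. Let $\pi_\varrho$ be the radial projection of $\{r\ge\varrho\}$ onto $\partial B_\varrho$, and set
\[
J(\varrho):=\max_{\{r\ge\varrho\}}(f-f\circ\pi_\varrho).
\]
We claim that $J$ stays bounded as $\varrho\to\infty$. Otherwise, take $\varrho_j\to\infty$ with $J(\varrho_j)\to\infty$, and maximum points $x_j$. By \eqref{CY}, $\int_{\varrho_j}^{r(x_j)}k\to\infty$. For large $\varrho$, the Hessian bound and $k'/k^2\to0$ give
\[
|d\pi_\varrho|\le e^{-\frac34\int_\varrho^rk},\qquad k(\varrho)\le k(r)\,e^{\frac14\int_\varrho^rk}.
\]
Together with \eqref{CY}, this yields $|\nabla(f\circ\pi_\varrho)|\le Ck(r)e^{-\frac12\int_\varrho^rk}$. So the oscillation of $f\circ\pi_{\varrho_j}$ tends to zero on rescaled balls about $x_j$.

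Apply Step 1 to $x_j$. By maximality, $v\le e^{-(n-1)b/2}$ on $\HH^n$, with equality at the base point. This is impossible, because $v$ is harmonic and $e^{-(n-1)b/2}$ is strictly superharmonic.

\step{Step 3: identification of the limit} Now let $x_j\to\infty$ be arbitrary. By Step 2, any limit $v$ satisfies
\[
v(b,\xi)\le Ce^{-(n-1)b/2}\,v(0,\xi)\qquad\text{for }b\ge0 .
\]
In the half-space model, with height $e^{-b}$, this says that $v$ vanishes continuously on $\mathbb R^{n-1}$. So the measure in the Poisson representation of $v$ is concentrated at the point at infinity, that is, $v=e^{-(n-1)b}$. By $C^1$ convergence, $|\nabla s-\nabla\sigma|(x_j)=o(k_j)$ along a subsequence. Since the sequence was arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:phi}
There is a smooth function $\phi\approx g^{1/2}$ such that $-\Delta\phi\ge c\,h(s)^2\phi$ on $M$. Moreover, for all integrable $f\ge0$ and all $\lambda>0$,
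\begin{equation}\label{weak}
\int_{\{Gf>\lambda\}}h(\sigma)^2\le C\|f\|_1/\lambda .
\end{equation}
\end{lem}

\begin{proof}
Outside a large ball $B$ we have $-\Delta g^{1/2}=\frac14|\nabla s|^2g^{1/2}\ge\frac18h(s)^2g^{1/2}$. Let $\phi_0$ be smooth, positive and equal to $g^{1/2}$ outside $B$. Take $0\le\chi\in C_c^\infty(M)$ with $\chi\ge\Delta\phi_0+1$ on $B$. Since $G\chi\le Cg$ by the maximum principle, $\phi=\phi_0+G\chi$ has the required properties.

We have $h(s)\approx h(\sigma)$, so the positive supersolution $\phi$ yields the Hardy inequality $\int h(\sigma)^2\varphi^2\le C\int|\nabla\varphi|^2$ for compactly supported $\varphi$. For bounded $f$, apply it to $\varphi=\min\{G_Rf,\lambda\}$, which satisfies $\int|\nabla\varphi|^2=\int f\varphi\le\lambda\|f\|_1$. Monotone convergence gives \eqref{weak}.
\end{proof}

\section{Proof of the exact asymptotics: Theorem \ref{thm:main}}\label{s:main}

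Until Section \ref{s:L1}, $u_0$ is bounded with compact support. Put $z=\int_0^tu^m$ and $W=Gu(t)$. By \eqref{pot}, $z+W=g$ and
\begin{equation}\label{dual}
W_t=-(-\Delta W)^m\ \text{ in }M,\qquad z_t=(\Delta z)^m\ \text{ in }M\setminus\operatorname{supp}u_0 .
\end{equation}
In these regions $-\Delta W$ and $\Delta z$ equal $u$, so they are continuous for $t>0$.

\subsection{The free boundary}

We first show that $z$ is close to $g$ well behind the expected front.

\begin{lem}\label{lem:W}
For all large $t$ we have $0\le g-z(t)\le C(\gamma(t)g)^{1/2}$ on $M$.
\end{lem}

\begin{proof}
Fix $t_0$ such that $S>0$ and $0<tS'\le2a$ for $t\ge t_0$. Let $\overline W=\Lambda\gamma(t)^{1/2}\phi$, with $\Lambda$ so large that $\overline W(t_0)\ge g$. Suppose that $W-\overline W$ is positive somewhere in $M\times[t_0,t_1]$. Since $W\le g\to0$ at infinity, it has a positive maximum at some $(x,t)$ with $t>t_0$. At that point
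\[
u\ge-\Delta\overline W\ge c\,h(s)^2\,\overline W,\qquad u^m\le-\overline W_t\le a\overline W/t .
\]
Hence
\[
\overline W\le Ct^{-a}h(s)^{-2(a+1)}\le C\gamma\,\big(h(S)/h(s)\big)^{2(a+1)}.
\]
Also $g>\overline W\ge c\Lambda(\gamma g)^{1/2}$, so that $y:=S(t)-s(x)\ge0$ if $\Lambda$ is large. Since $g=\gamma e^y$, \eqref{h} now gives $c\Lambda e^{y/2}\le C(1+y)^C$. The constants do not depend on $\Lambda$ or $t_1$, so this is false for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
Let $T$ be large. In this proof $\eta=\eta(T)$ and $y=S(T)-s(x)$.

\step{Step 1: an approximate solution} Set
\begin{gather*}
E(\xi):=\frac1{\Gamma(a+2)}\int_0^{\xi_+}\tau^{a+1}e^{-\tau}\,d\tau,\qquad\xi:=y+a\log\frac tT,\\
Z(x,t):=g\,E(\xi),\qquad U(x,t):=\Big[\frac{\xi_+}{mt\eta^2}\Big]^a .
\end{gather*}
The function $U$ is modelled on the horospherical wave of \cite[Section 4]{V}. We have $E\in C^2$, $E(\infty)=1$ and $E'+E''=\xi_+^ae^{-\xi}/\Gamma(a+1)$. Moreover $ge^{-\xi}=\Gamma(a+1)(mt)^{-a}\eta^{-2(a+1)}$ by \eqref{def}. Therefore, where $g$ is harmonic,
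\begin{equation}\label{Z}
Z_t=\frac at\,gE'=U^m,\qquad\Delta Z=|\nabla s|^2g\,(E'+E'')=\frac{|\nabla s|^2}{\eta^2}\,U .
\end{equation}

\step{Step 2: comparison} Fix a small $\ve>0$. Let $\Omega=\{y<L\}$, where $L$ is large depending on $\ve$, and let $T$ be large depending on $\ve$ and $L$. Then $\overline\Omega$ does not meet $\operatorname{supp}u_0$. Define
\[
Z^\pm(x,t):=(1\pm\ve)\,Z\big(x,(1\pm\ve)^{2m-1}(t\pm\ve T)\big),
\]
for $t\in[0,2T]$ and $t\in[\ve T,2T]$ respectively. Note that $Z^-$ vanishes on $\overline\Omega$ for $t$ near $\ve T$.

At points of $\Omega$ where $Z^\pm>0$ we have $-C\le y\le L$. There $1-\ve\le|\nabla s|^2/\eta^2\le1+\ve$, by Lemma \ref{lem:grad} and \eqref{h}. So \eqref{Z} gives
\[
Z^+_t\ge(\Delta Z^+)^m,\qquad Z^-_t\le(\Delta Z^-)^m\qquad\text{in }\Omega .
\]
On $\partial\Omega$ we have $y=L$. There, for $L$ large,
\[
Z^+\ge(1+\ve)E(L+a\log\ve)\,g\ge g\ge z .
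\]
For $t\in[\ve T,2T]$ we have $\gamma(t)\le2\ve^{-a}\gamma(T)$. So Lemma \ref{lem:W} gives, on $\partial\Omega$ and for $L$ large,
\[
z\ge\big(1-C\ve^{-a/2}e^{-L/2}\big)g\ge(1-\ve)g\ge Z^- .
\]
At the respective initial times, $z=0\le Z^+$ and $Z^-=0\le z$. All three functions tend to zero as $x\to\infty$, uniformly in time. It follows that
\begin{equation}\label{sand}
Z^-\le z\le Z^+\qquad\text{in }\Omega\times[\ve T,2T].
\end{equation}
Indeed, let $\delta>0$. At a positive maximum of $z-Z^+-\delta t$ we would have $0\le\Delta z\le\Delta Z^+$ and $z_t\ge Z^+_t+\delta$, contradicting \eqref{dual}. The same argument applies to $Z^--z-\delta t$.

\step{Step 3: back to $u$} If $y\le-2ma\log(1+\ve)$, then \eqref{sand} gives $z(x,T)=0$, and so $u(x,T)=0$. As $\ve$ is arbitrary, this is the outer bound on the support. For the same reason, \eqref{sand} shows that for each $L_0$, as $T\to\infty$,
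\[
\frac{z(x,\vartheta T)}{\gamma(T)}-\Psi(y,\vartheta)\to0,\qquad\Psi(y,\vartheta):=e^yE(y+a\log\vartheta),
\]
uniformly for $y\le L_0$ and $\vartheta\in[1/2,2]$. By \eqref{BC}, for $\delta\in(0,1/2)$,
\[
(1-\delta)^{a+1}\,\frac{z(T)-z(T-\delta T)}\delta\le T\,u(T)^m\le(1+\delta)^{a+1}\,\frac{z(T+\delta T)-z(T)}\delta .
\]
The derivative $\Psi_\vartheta$ is bounded and uniformly continuous in the above range. Letting $T\to\infty$ and then $\delta\to0$, we obtain, uniformly for $y\le L_0$,
\[
\frac{(mT\eta^2u^{m-1})^{a+1}}{m\,\Gamma(a+1)}=\frac{T\,u^m}{\gamma(T)}=\Psi_\vartheta(y,1)+o(1)=\frac{y_+^{a+1}}{m\,\Gamma(a+1)}+o(1).
\]
This is \eqref{front}. In particular $u(x,T)>0$ if $\ve\le y\le L_0$ and $T$ is large. If $y\ge L_0$ and $L_0$ is large, Lemma \ref{lem:W} gives $z(x,T)>0$, and then $u(x,T)>0$ by \eqref{BC}.
\end{proof}

\subsection{The global Harnack principle}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
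For each fixed $L$, the claim in the region $\{s\ge S(t)-L\}$ follows from (i), because $\Phi'\sim\eta^{-2}$ on $[S-L,S+1]$. Put
\[
D_0:=\Phi(S(t))-\Phi(s),\qquad\mathcal D:=\{(x,t):t\ge T,\ s(x)\le S(t)-L\}.
\]
It remains to show that, given $\ve\le1/8$, for suitable $L$ we have $|mt\,u^{m-1}/D_0-1|\le C\ve$ in $\mathcal D$ for large $t$, with an absolute constant $C$.

Let $H_0\in C^2(M)$ equal $\Phi(s)$ near infinity. There $\Delta s=|\nabla s|^2$, so
\[
\Delta H_0=|\nabla s|^2(\Phi'+\Phi'')(s)\to1
\]
by Lemma \ref{lem:grad}. Choose $\chi\in C_c^\infty(M)$ with $|\Delta H_0-1-\chi|\le\ve$, and set $H=H_0+G\chi$. Then $|\Delta H-1|\le\ve$ on $M$.

By \eqref{G} and \eqref{CY}, applied to $G\chi_\pm$, both $G\chi$ and its gradient are exponentially small in $s$. So outside a compact set $K$ we have $|H-\Phi(s)|\le\Phi'(s)$ and $|\nabla H|^2\le2\Phi'(s)$. Given $L$, we enlarge $K$ and $T$ so that, in $\mathcal D$,
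\[
D_0\ge\tfrac L2\,\Phi'(S(t))\quad\text{everywhere},\qquad D_0\ge\tfrac L2\,\Phi'(s)\quad\text{outside }K .
\]
On $K$ we have $D_0\to\infty$, since $\Phi(\infty)=\infty$. Let $A=\Phi(S(t))$ and $D=A-H$. For $L$ and then $T$ large we obtain
\[
|D/D_0-1|\le\ve,\qquad0\le tA'/D\le\ve,\qquad a|\nabla H|^2/D\le\ve\qquad\text{in }\mathcal D .
\]

Let $V_\pm$ be given by \eqref{V} with
\[
\lambda_+=1+4\ve+\Lambda t^{-\ve},\qquad\lambda_-=(1-4\ve)/(1+\Lambda t^{-\ve}).
\]
Then $|t\lambda_\pm'/\lambda_\pm|\le\ve$ for every $\Lambda>0$. For $V_+$ the bracket in \eqref{LV} is at least $\lambda_+(1-2\ve)-1-\ve\ge0$. For $V_-$ it is at most $\lambda_-(1+\ve)-1+2\ve\le0$.

On the lateral boundary $\{s=S(t)-L\}$, \eqref{front} gives $mt\,u^{m-1}/D_0\to1$. So $V_-\le u\le V_+$ there if $T$ is large, for every $\Lambda$. By (i), $u$ is positive in $\mathcal D$. The section of $\mathcal D$ at $t=T$ is compact, so the same ordering holds on it if $\Lambda$ is large. The classical comparison principle gives $V_-\le u\le V_+$ in $\mathcal D$. Since $\lambda_\pm\to1\pm4\ve$, the proof is complete.
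\end{proof}

\subsection{Convergence in $L^1$ and the hyperbolic case}\label{s:L1}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(iii)}]
Let $\ell(\lambda)=(\log_+\lambda)^a$, and let $\nu_t$ be the volume measure on $\mathcal A_t$ multiplied by $(mt\eta^2)^{-a}=\gamma\eta^2/\Gamma(a+1)$. Denote by $\mathcal U_f$ the profile in (iii) associated with a datum $f$. Thus $\mathcal U_f\,dx=\ell(Gf/\gamma)\,d\nu_t$. Since $h(\sigma)\approx\eta$ on $\mathcal A_t$, \eqref{weak} gives, uniformly for large $t$,
\begin{equation}\label{nu}
\nu_t\{Gf>\lambda\gamma\}\le C\|f\|_1/\lambda,\qquad\text{and hence}\qquad\int\ell(Gf/\gamma)^2\,d\nu_t\le C\|f\|_1 .
\end{equation}

\step{Step 1: bounded, compactly supported data} Let $y=S(t)-s$ and $\Sigma=\{-1<y<L\}$. For large $t$ we have $\Sigma\subset\mathcal A_t$. By the divergence theorem, $\int_{\{s=c\}}|\nabla g|=\|u_0\|_1$ for large $c$, so
\[
\int_{\{s=c\}}|\nabla s|^{-1}=e^c\int_{\{s=c\}}\frac{|\nabla g|}{|\nabla s|^2}\sim\frac{e^c\,\|u_0\|_1}{h(c)^2}.
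\]
By the coarea formula, the image of $\nu_t$ under $y$ has density $(1+o(1))\|u_0\|_1e^{-y}/\Gamma(a+1)$ on $(-1,L)$. Then \eqref{front} yields
\[
\int_\Sigma|u-\mathcal U_{u_0}|\to0,\qquad\int_\Sigma u\to\frac{\|u_0\|_1}{\Gamma(a+1)}\int_0^Ly^ae^{-y}\,dy .
\]
Since $\|u(t)\|_1\le\|u_0\|_1$, the quantity $\limsup_t\int_{M\setminus\Sigma}u$ tends to zero as $L\to\infty$. Also $\int_{M\setminus\Sigma}\mathcal U_{u_0}\le Ce^{-L/2}\|u_0\|_1$, by \eqref{nu} and the Cauchy--Schwarz inequality. This proves the claim for such data.

\step{Step 2: general data} Write $u_0=f+f_1$ with $f,f_1\ge0$, where $f$ is bounded with compact support. The function $\ell$ is uniformly continuous; let $\omega$ be its modulus of continuity. Split $\mathcal A_t$ according to whether $Gf_1\le\delta\gamma$ or not. Both profiles vanish where $Gu_0\le\gamma$, so \eqref{nu} gives
\[
\|\mathcal U_{u_0}-\mathcal U_f\|_1\le C\omega(\delta)\|u_0\|_1+C\big(\|u_0\|_1\|f_1\|_1/\delta\big)^{1/2}.
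\]
The solutions with data $u_0$ and $f$ differ by at most $\|f_1\|_1$ in $L^1$. We conclude by Step 1, choosing first $\delta$ and then $\|f_1\|_1$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $k=1$ and $h=\eta=n-1$. The Green function at distance $d$ is $|\mathbb S^{n-1}|^{-1}\int_d^\infty\sinh^{1-n}$. As $r\to\infty$, $e^{-(n-1)(d(x,x')-r)}\to P(x',\theta)$ uniformly in $\theta$ and in $x'\in\operatorname{supp}u_0$. Hence
\[
g\sim\frac{2^{n-1}\mathcal M(\theta)}{(n-1)|\mathbb S^{n-1}|}\,e^{-(n-1)r},\qquad S(t)-s=(n-1)(\mathsf R(\theta,t)-r)+o(1),
\]
and Theorem \ref{thm:main}(i) applies.
\end{proof}

\section{Comments and open problems}\label{s:com}

\noindent$\bullet$ \textbf{Tangential curvature.} Hypothesis (R) enters only through Section \ref{s:green}, where it provides compactness and the gradient bound \eqref{CY}. We do not know whether Theorem \ref{thm:main} holds for $n\ge3$ under (U) and (L) alone.

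\medskip
\noindent$\bullet$ \textbf{Unequal curvature bounds.} If the radial curvature oscillates between $-Q_2r^{2\mu}$ and $-Q_1r^{2\mu}$, Theorem \ref{thm:const} gives the best constants that depend only on $Q_1$ and $Q_2$. We have not determined an exact profile in that case.

\medskip
\noindent$\bullet$ \textbf{Vanishing curvature.} One should not expect $K=M$ in Theorem \ref{thm:sm} when the curvature tends to zero, since mass placed far from $o$ sees an almost Euclidean space for a long time. Compare the failure of the nonradial Sobolev inequalities in \cite{MR}.

\medskip
\noindent$\bullet$ \textbf{Other ranges.} For $\mu>1$, parts (i) and (iii) of Theorem \ref{thm:main} describe the outer region and complement the inner description of \cite{GMV2}. The quasi-Euclidean range $\mu\le-1$ does not satisfy \eqref{k} and is not treated here. Our compactness argument gives no rates of convergence.

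\end{document}
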